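# THE BAYESIAN χ² TEST WITH MANY PARAMETERS AND MANY CELLS

Claude

*Autonomous unpublished manuscript*

Johnson (2004) proved that Pearson's statistic, computed at one posterior draw, has a $\chi^2_{K-1}$ limit when the number of parameters $s$ and the number of cells $K$ are fixed. This article determines how fast $s$ may grow with the sample size $n$ in regression models, for any number $K=o(n^2)$ of equiprobable cells and a nonrandom true parameter. For smooth continuous responses, the $\chi^2$ approximation holds if $s=o(n^{1/2}K^{1/4})$. For counts, it holds if $s=o(\max\{n^{1/2}K^{-1/4},(nK)^{1/3}\})$. Both conditions are sharp. When the data are identically distributed and the one-parameter response family is nondegenerate, they are necessary for every design and every prior in the classes considered.

**1. Introduction.** A goodness-of-fit statistic is most convenient when its reference distribution does not depend on what has been estimated. The statistic $R^B$ of Johnson (2004) has this property. The observations are transformed by their distribution functions at a posterior draw, and the results are counted in $K$ cells. Pearson's statistic for these counts is asymptotically $\chi^2_{K-1}$ whatever the dimension $s$ of the parameter. This matters most when $s$ is large, but the theorem holds $s$ fixed. It also holds $K$ fixed, although Johnson recommends about $n^{2/5}$ cells.

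Later results are of two kinds. Johnson (2007), Yuan and Johnson (2012) and Covington and Miller (2025) obtain exact reference distributions in any dimension, provided that the true parameter is drawn from the prior. This controls the error rate on average over the prior. Gosselin (2011) and Zhang (2014) study the asymptotic calibration of sampled posterior $p$-values without that assumption, in models of fixed dimension.

Growing dimension has been studied for residuals from point estimates in linear models. Portnoy (1986) and Mammen (1996) found that the empirical distribution of the residuals can have a bias that matters once $s^2$ is comparable to $n$; see also Chen and Lockhart (2001). To my knowledge, the corresponding question has not been settled for posterior draws, for discrete responses or for growing $K$.

This article gives matching sufficient and necessary conditions on $s$. For fixed cells the threshold is $\sqrt n$. For continuous responses, adding cells raises it. For counts, adding cells first lowers it, as far as $n^{3/7}$, and then raises it.

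Section 2 states the results and Section 3 gives examples. Section 4 removes a consistency assumption for log-concave posteriors, and Section 5 discusses limitations. Regularity conditions and proofs are in the Appendix.

**2. The range of the χ² approximation.** Let $y_1,\dots,y_n$ be independent real observations. The density or mass function of $y_j$ is $f(y|\eta_j(\theta))$, where
$$\eta_j(\theta)=o_j+X_j\theta\in\mathbf R^d,\qquad \theta\in\mathbf R^s .$$
The family $f$ and the dimension $d$ are fixed. The known offsets $o_j$ and matrices $X_j$, the dimension $s$, the prior density $\pi$ and the true value $\theta_0$ may depend on $n$. The i.i.d. setting of Johnson's theorem is the case $s=d$, $\eta_j(\theta)=\theta$.

Let $\tilde\theta$ be a posterior draw, let $F$ be the distribution function of $f$, and let $v_1,\dots,v_n$ be independent $U(0,1)$ variables. Define
$$u_j=(1-v_j)F(y_j-|\eta_j(\tilde\theta))+v_jF(y_j|\eta_j(\tilde\theta)).$$
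For discrete data this is the randomized allocation proposed by Johnson. Partition $(0,1]$ into $K\ge2$ intervals of lengths $p_k$, let $m_k$ count the $u_j$ in the $k$th interval, and put
$$R^B=\sum_{k=1}^K\frac{(m_k-np_k)^2}{np_k}.$$
Throughout, *the cells are either fixed, or equiprobable with $K=o(n^2)$.* The restriction $K=o(n^2)$ is needed even when $\theta_0$ is known [Rempała and Wesołowski (2016)].

Write $\ell=\log f$, use dots for derivatives in $\eta$, and let $G(u,\eta)$ be the quantile function. The threshold depends on the score expressed on the quantile scale,
$$g(u,\eta)=\dot\ell(G(u,\eta),\eta).$$
Call the family *of smooth type* if
$$\|g(\cdot,\eta)-g(\cdot,\eta')\|_2\le C|\eta-\eta'|,\tag{1}$$
and *of lattice type* if it satisfies the weaker condition
$$\|g(\cdot,\eta)-g(\cdot,\eta')\|_1+\|g(\cdot,\eta)-g(\cdot,\eta')\|_2^2\le C|\eta-\eta'|.\tag{2}$$
The norms are those of $L^p(0,1)$, and $\eta,\eta'$ range over the compact set in condition (C1) of the Appendix. Put
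$$\lambda=\frac{s^2}{n}\quad\text{under (1)},\qquad\qquad \lambda=\frac{s^2}{n}\min\Big\{K,\sqrt{n/s}\Big\}\quad\text{under (2)}.$$

Conditions (C1)–(C4) ask for a smooth likelihood, leverages of order $s/n$, a locally smooth prior, and posterior consistency of the $\eta_j$ at some polynomial rate.

THEOREM 1. *Assume (C1)–(C4) and either (1) or (2). If $\lambda=o(\sqrt K)$, then*
$$\sup_x\big|\Pr\nolimits_{\theta_0}(R^B\le x)-\Pr(\chi^2_{K-1}\le x)\big|\to0.\tag{3}$$
*The condition $\lambda=o(\sqrt K)$ is equivalent to*
$$s=o(n^{1/2}K^{1/4})\quad\text{under (1)},\qquad s=o\big(\max\{n^{1/2}K^{-1/4},(nK)^{1/3}\}\big)\quad\text{under (2)}.$$

The converse concerns a regression fitted to data that are in fact identically distributed.

THEOREM 2. *Assume (C1)–(C4), $d=1$, and $\eta_j(\theta_0)=\eta^*$ for all $j$ and $n$. In each of the following cases, (3) holds if and only if $\lambda=o(\sqrt K)$.*

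(a) *The cells are fixed and (1) or (2) holds. The vector of integrals of $g(\cdot,\eta)$ over the cells has a derivative at $\eta^*$ that is not a multiple of its value there.*

(b) *$K\to\infty$ and (1) holds. The map $\eta\mapsto g(\cdot,\eta)$ has an $L^2$ derivative at $\eta^*$ that is not a multiple of $g(\cdot,\eta^*)$.*

(c) *$K\to\infty$, (2) holds and the responses are integers. There are support points $y^*$ and $y^*+1$ with $\dot\ell(y^*,\eta^*)\ne\dot\ell(y^*+1,\eta^*)$ and $\dot F(y^*|\eta^*)\ne0$.*

Some nondegeneracy condition is unavoidable. In a location regression with a flat prior, $g$ does not depend on $\eta$, and by invariance the $u_j$ are exactly independent and uniform.

Informally, a posterior draw cancels the first-order effect of estimation but leaves a bias of order $s/n$ in the density of $u_j$. This shifts $R^B$ by about $n(s/n)^2$, which must be small relative to the standard deviation $\sqrt{2K}$. For counts, the bias is concentrated near the jumps of $g$, in intervals of length about $\sqrt{s/n}$. Finer cells magnify its effect until they resolve these intervals.

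**3. Examples.**

3.1. *Continuous responses.* In a location-scale family with $\eta=(\mu,\log\sigma)$, the function $g$ has the form $(g_1(u)/\sigma,\,g_2(u))$, so (1) holds. This includes normal regression with linear models for both the mean and the log variance.

For an example of sharpness, take $f(y|\eta)\propto e^{\eta y}$ on $(0,1)$. Here $G(u,\eta)=\eta^{-1}\log\{1+u(e^\eta-1)\}$ is smooth and $g=G-\mathbf E_\eta y$, so (1) holds. Also
$$g(u,\eta)=u-\tfrac12+\eta\{\tfrac12u(1-u)-\tfrac1{12}\}+O(\eta^2).$$
With $K\ge3$ equiprobable cells, the cell integrals of the first term are antisymmetric about $1/2$. Those of the coefficient of $\eta$ are symmetric and not all zero. At $\eta^*=0$, therefore, (3) holds exactly when $s^4=o(n^2K)$.

3.2. *Counts.* For Poisson and binomial responses with the canonical link, $g=G-\mathbf E_\eta y$ and $G$ is monotone in $\eta$. Thus $\|G(\cdot,\eta)-G(\cdot,\eta')\|_1$ equals the absolute difference $\Delta$ of the two means. In the binomial case the squared $L^2$ distance is at most $C\Delta$, because $G$ is bounded. In the Poisson case it is at most $\Delta+\Delta^2$, because the quantile coupling does at least as well as adding an independent Poisson variable. Hence (2) holds, and Theorem 2(c) applies with $y^*=0$.

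TABLE 1. *Order of $s$ at which the χ² approximation breaks down*

| Number of cells | fixed | $n^{2/7}$ | $n^{2/5}$ | $n$ |
|---|---|---|---|---|
| Smooth type | $n^{1/2}$ | $n^{4/7}$ | $n^{3/5}$ | $n^{3/4}$ |
| Lattice type | $n^{1/2}$ | $n^{3/7}$ | $n^{7/15}$ | $n^{2/3}$ |

**4. Extensions.** The consistency condition (C4) often follows from the others.

PROPOSITION 1. *Assume (C1)–(C3), and suppose that the likelihood and the prior are log-concave in $\theta$. Then (C4) holds in either of the following cases.*

(a) *$s\le n^{2/3-c}$ for some $c>0$.*

(b) *The design is a one-way layout with groups of equal size, and the group parameters have independent priors with a common, fixed, positive $C^2$ density.*

For Poisson and logistic regression with a log-concave prior and $K\le n^{1-c}$, part (a) covers the whole range of Theorem 1. For log-concave models of smooth type it does so when $K\le n^{2/3-c}$. Part (b) shows that both thresholds are attained for every sequence $3\le K\le n^{2-c}$ in the example of Section 3.1, and for every such sequence with $K\to\infty$ in the examples of Section 3.2.

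The proof also describes the boundary case for fixed cells. By Lemma A.6, if $s=O(\sqrt n)$, then $R^B$ is approximated by a noncentral $\chi^2_{K-1}$ variable with noncentrality $O(s^2/n)$.

**5. Discussion.** The reference distribution of $R^B$ is free of the dimension only up to the thresholds above. Beyond them, Theorem 2 shows that no prior satisfying (C3) restores it at every parameter value.

Several cases remain open. Hierarchical priors that concentrate near a homogeneous submodel can violate (C3), and they may behave better. Outside Proposition 1, consistency is assumed, as it is by Johnson. Condition (C2) requires $s\le n^{1-c}$ for some $c>0$, which restricts Theorem 1 only when $K=n^{2-o(1)}$. Finally, for fixed $s$ and $K$ the conditions used here are similar to Johnson's but not identical to them.

## APPENDIX

**Conditions and proofs.** Put $h=s/n$. After a linear change of parameter, assume $\sum_jX_j^{\mathsf T}X_j=I_s$. Constants $c,C>0$ do not depend on $n$ or $j$.

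**(C1)** A fixed compact set $\mathcal C$ contains the ball of a fixed radius $r$ about each $\eta_j(\theta_0)$. Near $\mathcal C$, the densities have common support and $\ell(y,\cdot)$ is $C^q$, for some $q\ge3$. On $\mathcal C$, its partial derivatives of orders $1,\dots,q$ are bounded by $H(y)\ge1$, where $\sup_{\eta\in\mathcal C}\mathbf E_\eta H^p<\infty$ for every $p$. The Fisher information is at least $cI_d$ on $\mathcal C$.

**(C2)** $\max_j\|X_j\|^2\le Ch$ and $nh^q\to0$.

**(C3)** On $\{\theta:\max_j|X_j(\theta-\theta_0)|\le r\}$, the possibly improper density $\pi$ is positive and $C^2$, with $\|\nabla^2\log\pi\|\le C\sqrt h$. Also $|\nabla\log\pi(\theta_0)|\le C\sqrt n\,h$.

**(C4)** For some $\gamma_0>0$, with probability tending to one, the posterior is proper and $\max_j|X_j(\tilde\theta-\theta_0)|\le n^{-\gamma_0}$.

Three derivatives suffice when $s=o(n^{2/3})$. Flat priors satisfy (C3). So do independent priors with a fixed positive $C^2$ density and bounded second log-derivative, if the true coefficients are bounded and, before normalization, $\sum X_j^{\mathsf T}X_j\succeq c(n/s)I_s$.

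The following standard inequalities are used.

- *Brascamp and Lieb (1976).* If a density proportional to $e^L$ on a convex set has $-\nabla^2L\succeq cI$, then $\operatorname{Var}W\le c^{-1}\mathbf E|\nabla W|^2$.
- *Efron–Stein* [see Boucheron, Lugosi and Massart (2013)]. If $Z$ is a function of independent variables and $Z_j$ does not involve the $j$th, then $\operatorname{Var}Z\le\sum_j\mathbf E(Z-Z_j)^2$.
- *Tropp (2012), Theorem 1.3.* If $Y_j$ are independent centered symmetric $s\times s$ matrices with $Y_j^2\preceq B_j^2$ for nonrandom $B_j$, then $\Pr(\|\sum Y_j\|\ge x)\le2s\exp\{-x^2/(8\|\sum B_j^2\|)\}$.

Variance bounds and leave-one-out arguments for log-concave posteriors follow the approach of Barbier, Chen, Panchenko and Sáenz (2021); see also Sáenz and Sur (2026). Centering each summand at its conditional mean given the others is the device of Comets and Janžura (1998).

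*A reduction.* Write $t=\tilde\theta-\theta_0$ and $\delta_j=X_jt$. Let $f_j(y|\delta)$, $\ell_j(y,\delta)$, $G_j(u,\delta)$ and $g_j(\delta)\in L^2(0,1)^d$ denote the corresponding functions at $\eta_j(\theta_0)+\delta$. Fix $0<\gamma<\min\{\gamma_0,1/(4q)\}$ and put
$$\rho=n^{-\gamma},\qquad\tau=\rho^{-1/4},\qquad N=\{t:\max_j|X_jt|\le\rho\}.$$
For large $n$, $\sqrt h\le\rho^2$. Condition each $y_j$ on $H(y_j)\le\tau$, and restrict the posterior to $N$. By (C1) and (C4), this changes the law of $R^B$ by $o(1)$ in total variation. *All expectations below refer to this modified experiment.*

A quantity is *negligible* if each of its $L^p$ norms is $O(n^{-M})$ for every $M$. The truncation changes moments of the derivatives of $\ell$ negligibly. The notation $O_*(a)$ or $o_*(a)$ means that every $L^p$ norm, $p<\infty$, is $O(a)$ or $o(a)$, uniformly in $j$.

Let $L(t)$ be the log posterior density and $I_j$ the information at $\eta_j(\theta_0)$. Put
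$$\mathcal I=\sum_jX_j^{\mathsf T}I_jX_j,\qquad S=\sum_jX_j^{\mathsf T}\dot\ell_j(y_j,0).$$
Outside an event of negligible probability,
$$\sup_N\|\nabla^2L+\mathcal I\|\le\rho^{1/2},\qquad\Big\|\sum_jH(y_j)^2X_j^{\mathsf T}X_j\Big\|\le C.\tag{4}$$
Indeed, Tropp's inequality applies to the centered versions of $\sum X_j^{\mathsf T}\ddot\ell_j(y_j,0)X_j$ and of the second sum, with $\|\sum B_j^2\|\le C\tau^4h\le C\rho^3$ and $x=\rho$. Moving within $N$ changes the Hessian by $O(\tau\rho)$, and the prior contributes $O(\sqrt h)$.

Let $t',t''$ be two further independent posterior draws, with $\delta_j'=X_jt'$ and $\delta_j''=X_jt''$. Write $\langle\cdot\rangle$ for the average over $t',t''$. Write $\langle\cdot\rangle_j$ for the same average when the $j$th likelihood factor is omitted. The two posteriors have density ratio $1+O(\tau\rho)$. Finally, put
$$\bar t=\langle t'\rangle,\quad\bar\delta_j=\langle\delta_j'\rangle,\quad\hat\delta_j=\langle\delta_j'\rangle_j,\quad b=\mathbf Et,\quad b_j=X_jb.$$

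LEMMA A.1. *Let $W(\mathbf y,t,t',t'')$ be Lipschitz in the three draws, and let $W_j$ be a function of the same variables that does not involve $y_j$. If all these functions are bounded by a power of $n$, then, up to a negligible term,*
$$\operatorname{Var}W\le C\,\mathbf E|\nabla W|^2+C\sum_j\mathbf E(W-W_j)^2,\tag{5}$$
*where the gradient is taken in the draws. Moreover, uniformly over unit vectors $z$,*
$$z\cdot(t-b)=O_*(1),\qquad\delta_j-b_j=O_*(\sqrt h),\qquad\hat\delta_j-\bar\delta_j=O_*(h).\tag{6}$$

PROOF. On (4), the Brascamp–Lieb inequality gives $\operatorname{Var}(W|\mathbf y)\le C\,\mathbf E(|\nabla W|^2|\mathbf y)$.

Let $w_j\le2$ be the joint density of three leave-one-out draws relative to three posterior draws. Given $\mathbf y$, it is a function of $(\delta_j,\delta_j',\delta_j'')$ with gradient at most $CH(y_j)$. By Cauchy–Schwarz and the second bound in (4), $|\nabla\sum_ja_jw_j|\le C$ whenever $\sum a_j^2=1$. Hence, on (4),
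$$\sum_j\operatorname{Cov}(W,w_j|\mathbf y)^2=\sup_{|a|=1}\operatorname{Cov}\Big(W,\sum_ja_jw_j\Big|\mathbf y\Big)^2\le C\operatorname{Var}(W|\mathbf y).$$
The quantity $\mathbf E(W_jw_j|\mathbf y)$ does not involve $y_j$. It differs from $\mathbf E(W|\mathbf y)$ by $\operatorname{Cov}(W,w_j|\mathbf y)+\mathbf E\{(W_j-W)w_j|\mathbf y\}$. Applying the Efron–Stein inequality to $\mathbf E(W|\mathbf y)$ now proves (5).

Put $Z=z\cdot(t-b)$ and take $W_j=W$. The choice $W=Z$ gives $\mathbf EZ^2\le C$. The choice $W=|Z|^p$ gives
$$\mathbf E|Z|^{2p}\le(\mathbf E|Z|^p)^2+Cp^2\,\mathbf E|Z|^{2p-2}+o(1).$$
Induction on $p$ proves the first bound in (6), and the second follows from (C2). For the third, $\hat\delta_j-\bar\delta_j$ is the posterior covariance of $\delta_j$ with a $CH(y_j)$-Lipschitz function of $\delta_j$. It is therefore at most $CH(y_j)\langle|\delta_j'-\delta_j''|^2\rangle$ in norm. □

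LEMMA A.2. *If $W(\mathbf y,t)$ and its gradient are bounded by a power of $n$, then*
$$\mathbf E(\nabla W+W\nabla L\,|\,\mathbf y)\quad\text{is negligible.}\tag{7}$$
*Furthermore, $|b|\le C\sqrt n\,h$.*

PROOF. By (C4) and (6), $\max|b_j|\le\rho/3$ for large $n$. By (6) again, the posterior mass outside $N/2$ is negligible. Let $\chi$ be a $C/\rho$-Lipschitz function that equals one on $N/2$ and zero on $\partial N$. Then $\int_N\nabla(\chi We^L)=0$, which gives (7).

Taylor expansion about $b_j$ gives
$$\mathbf E\dot\ell_j(y_j,\delta_j)=\mathbf E\dot\ell_j(y_j,b_j)+\mathbf E\{\ddot\ell_j(y_j,b_j)(\bar\delta_j-b_j)\}+O(h).$$
Replacing $\bar\delta_j$ by $\hat\delta_j$ costs $O(h)$. Since $\hat\delta_j$ is independent of $y_j$ and has mean $b_j+O(h)$, the middle term is $O(h)$. Thus
$$\mathbf E\dot\ell_j(y_j,\delta_j)=-I_jb_j+O(h+|b_j|^2).$$
By (C3) and $\mathbf E|t|\le|b|+C\sqrt s$, the gradient of the log prior has expected norm at most $C\sqrt n\,h+C\sqrt h\,|b|$. Now use $\sum|b_j|^2=|b|^2$, $\sum|b_j|\le\sqrt n|b|$ and $|b_j|\le\rho$ to obtain
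$$b\cdot\mathbf E\nabla L\le-c|b|^2+C\sqrt n\,h|b|.\tag{8}$$
By (7), $\mathbf E\nabla L$ is negligible, and the bound on $|b|$ follows. □

Put $\sigma_j=\sqrt h+|b_j|$. The two lemmas give
$$\delta_j,\ \bar\delta_j,\ \hat\delta_j=O_*(\sigma_j),\qquad\sum_j\sigma_j^2\le Cs.\tag{9}$$

Let $\mathcal F_j$ be generated by $t$ and $(y_i,v_i)_{i\ne j}$. Every $u_i$ with $i\ne j$ is $\mathcal F_j$-measurable. Define $u_j^0$ as $u_j$, with $\theta_0$ in place of $\tilde\theta$. Let $\kappa_j$ and $\kappa_j^0$ be the conditional densities of $u_j$ and $u_j^0$ given $\mathcal F_j$. Write $\Delta g_j=g_j(\delta_j)-g_j(0)$.

LEMMA A.3. (a) *Both densities are at most $1+o(1)$, and $\Pr(u_j\in\text{cell }k\,|\,\mathcal F_j)=p_k(1+o(1))$. These bounds are uniform and nonrandom.*

(b) *In $L^2(0,1)$, up to constant functions,*
$$\begin{aligned}\kappa_j&=-\hat\delta_j\cdot g_j(0)-\bar\delta_j\cdot\Delta g_j+\langle\Psi_j\rangle+o_*(\sigma_j^2),\\ \kappa_j^0&=(\delta_j-\hat\delta_j)\cdot g_j(0)+\langle\Psi_j^0\rangle+o_*(\sigma_j^2).\end{aligned}\tag{10}$$
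*Here $\Psi_j$ and $\Psi_j^0$ are quadratic forms in $(\delta_j,\delta_j',\delta_j'')$ whose coefficients are nonrandom and bounded in $L^2(0,1)$. With $k_j=\ddot\ell_j(G_j(\cdot,0),0)$,*
$$\Psi_j=-\tfrac12\delta_j'\cdot k_j(\delta_j'-2\delta_j)-\tfrac12\{g_j(0)\cdot\delta_j'\}\{g_j(0)\cdot(\delta_j'-2\delta_j'')\}.\tag{11}$$

(c) *There is a subspace $V_j\subset L^2(0,1)$ of bounded dimension, determined by $t$, such that $\operatorname{dist}(\kappa_j,V_j)=O_*(h^{q/2})$.*

PROOF. By Bayes' theorem, the conditional density of $(y_j,v_j)$ given $\mathcal F_j$ is proportional to
$$1\{H(y)\le\tau\}\,\frac{f_j(y|0)f_j(y|\delta_j)}{\langle f_j(y|\delta_j')\rangle_j}.$$
Under $f_j(\cdot|\delta)$, the randomized transform at $\delta$ is uniform, and $G_j(\cdot,\delta)$ recovers $y$ from it. Therefore
$$\kappa_j(u)\propto\frac{1\{H(y)\le\tau\}}{\langle\exp\{\ell_j(y,\delta_j')-\ell_j(y,0)\}\rangle_j},\qquad y=G_j(u,\delta_j).\tag{12}$$
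The formula for $\kappa_j^0$ has $0$ and $\delta_j$ interchanged. Where $H\le\tau$, the denominator is $1+O(\tau\rho)$. The remaining values of $u$ have negligible measure. Since $p_k\ge n^{-2}$ for large $n$, (a) follows.

For (b), expand the exponent in (12) about $\delta_j$. It equals
$$\dot\ell_j(y,\delta_j)\cdot\delta_j'+\tfrac12\delta_j'\cdot\ddot\ell_j(y,\delta_j)(\delta_j'-2\delta_j)+O\{H(|\delta_j|+|\delta_j'|)^3\}.$$
Expand the exponential and the reciprocal to second order. The right side of (12) becomes $1-\hat\delta_j\cdot g_j(\delta_j)$, plus the leave-one-out average of (11) with its coefficients evaluated at $\delta_j$, plus $O_*(\sigma_j^3)$. Because $g_j(\delta_j)$ integrates to zero, normalization changes this only by a constant and $O_*(\sigma_j^3)$.

Three replacements now give (10), each at a cost of $o_*(\sigma_j^2)$. In the quadratic term, replace $\langle\cdot\rangle_j$ by $\langle\cdot\rangle$. Replace $\hat\delta_j\cdot\Delta g_j$ by $\bar\delta_j\cdot\Delta g_j$, using (6). Finally, evaluate the coefficients of the quadratic term at $0$.

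The last step uses the continuity of $\eta\mapsto(\dot\ell,\ddot\ell)(G(\cdot,\eta),\eta)$ in $L^4$, which is uniform on compact subsets of the interior of $\mathcal C$. To verify it, let $\eta'\to\eta$. The distributions converge in total variation and the quantile functions converge almost everywhere. By Lusin's theorem, every Borel function of the quantile function converges in measure. The change in the second argument is at most $CH|\eta'-\eta|$, and the moment bounds give convergence in $L^4$.

The expansion of $\kappa_j^0$ follows in the same way, by expanding $\ell_j(y,\delta_j')-\ell_j(y,\delta_j)$ about $0$.

For (c), write $\kappa_j$ as a bounded constant times
$$1\{H\le\tau\}\frac{f_j(y|0)}{f_j(y|\delta_j)}\cdot\frac1{1+x},\qquad x=\Big\langle\frac{f_j(y|\delta_j')}{f_j(y|\delta_j)}\Big\rangle_j-1.$$
Let $\hat x$ be obtained from $x$ by Taylor expansion to degree $q-1$ in $\delta_j'-\delta_j$. On $\{H\le\tau\}$,
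$$\frac1{1+x}=\sum_{i<q}(-\hat x)^i+O\big(H^q\langle|\delta_j'-\delta_j|^q\rangle\big).$$
Now $\hat x$ is a linear combination of the functions $(\partial^\alpha f_j/f_j)(G_j(\cdot,\delta_j)|\delta_j)$, $1\le|\alpha|<q$. Let $V_j$ be spanned by the prefactor $1\{H\le\tau\}f_j(y|0)/f_j(y|\delta_j)$ times products of fewer than $q$ of these functions. The bound follows from (6). □

Let $\mathcal H\subset L^2(0,1)$ be the $(K-1)$-dimensional space of mean-zero functions that are constant on cells. Write $(\cdot,\cdot)$ and $|\cdot|$ for the inner product and norm, and $\Pi$ for the projection onto $\mathcal H$. Define $e_j\in\mathcal H$ by $(e_j,\phi)=\phi(u_j)$ for all $\phi\in\mathcal H$. Put
$$\xi=n^{-1/2}\sum_je_j,\qquad d_j=\mathbf E(e_j|\mathcal F_j)=\Pi\kappa_j,\qquad D=n^{-1/2}\sum_jd_j.$$
Then $R^B=|\xi|^2$ and $\mathbf E\xi=\mathbf ED$.

Define $A:\mathbf R^s\to\mathcal H$ by $Az=n^{-1/2}\sum_j(X_jz)\cdot\Pi g_j(0)$. The stacked design matrix has orthonormal columns, so $|A^{\mathsf T}\phi|^2\le n^{-1}\sum_j|(g_j(0),\phi)|^2$. Summing over an orthonormal basis bounds the Hilbert–Schmidt norm:
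$$\|A\|_{HS}^2\le n^{-1}\sum_j\|g_j(0)\|_2^2\le C.\tag{13}$$

Finally, let $Q$ project onto the eigenspaces of $\mathbf E(\xi\otimes\xi|t)$ with eigenvalues greater than 4, and put $Y=(D,Q\xi)$.

LEMMA A.4. (a) *$|D|=O_*(1+\sqrt\lambda)$ and $|\mathbf E\xi|\le C\sqrt\lambda$.*

(b) *$\mathbf E|Q\xi|^2\le C(1+\lambda)$, $\mathbf ER^B\le C(K+\lambda)$, and $|\mathbf E\xi|\le2+(2\mathbf EY)^{1/2}$.*

(c) *If $K\to\infty$, then $\mathbf E|(D,\xi)-Y|=o(\sqrt K+\lambda)$.*

PROOF. Write
$$D=-A\bar t+n^{-1/2}\sum_jr_j,\qquad r_j=d_j+\bar\delta_j\cdot\Pi g_j(0).$$
By (6) and (10), $r_j=-\bar\delta_j\cdot\Pi\Delta g_j+O_*(\sigma_j^2)$. Under (1), this is $O_*(\sigma_j^2)$. Under (2), it is $O_*(\min\{\sqrt K\sigma_j^2,\sigma_j^{3/2}\})$, since $|\Pi\phi|\le C\sqrt K\|\phi\|_1$. By (9) and Jensen's inequality, $\sum\sigma_j^{3/2}\le Cnh^{3/4}$. In both cases,
$$n^{-1/2}\sum_j(\mathbf E|r_j|^p)^{1/p}\le C_p\sqrt\lambda.\tag{14}$$
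Lemma A.2 and (13) give $|Ab|\le C\sqrt\lambda$. With the singular value decomposition $A=\sum\alpha_i\phi_iz_i^{\mathsf T}$, (6) and (13) give $|A(\bar t-b)|=O_*(1)$. This proves (a).

Since $\xi-n^{-1/2}e_j$ is $\mathcal F_j$-measurable, every unit $\phi\in\mathcal H$ determined by $t$ satisfies
$$\mathbf E\{(\xi-D,\phi)(\xi,\phi)|t\}=\frac1n\sum_j\mathbf E\{\operatorname{Var}(\phi(u_j)|\mathcal F_j)|t\}\le2.$$
Sum over an orthonormal basis of the range of $Q$. Since $\mathbf E(|Q\xi|^2|t)\ge4\operatorname{rank}Q$, the result is $\mathbf E|Q\xi|^2\le2\mathbf EY$. By Cauchy–Schwarz, $\mathbf E|Q\xi|^2\le4\mathbf E|D|^2$. Also, $\xi^\perp=\xi-Q\xi$ satisfies
$$\mathbf E\{(\xi^\perp,\phi)^2|t\}\le4\tag{15}$$
for all such $\phi$. These facts prove (b).

For (c), note that $(D,\xi)-Y=(D,\xi^\perp)$. By Lemma A.3(c), $r_j$ lies within $O_*(h^{q/2})$ of a subspace of $\mathcal H$ that has bounded dimension and is determined by $t$. By (15), the projection of $\xi^\perp$ on that subspace has bounded second moment, and $\mathbf E|\xi^\perp|^2\le4K$. Hence (14) and (C2) give
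$$n^{-1/2}\sum_j\mathbf E|(r_j,\xi^\perp)|\le C\sqrt\lambda+C(nh^qK)^{1/2}=C\sqrt\lambda+o(\sqrt K).$$
Next, (6) and (15) give $\mathbf E|(A\bar t,\xi^\perp)|\le C\sqrt\lambda+C\sum\alpha_i$.

The set $\{g(\cdot,\eta):\eta\in\mathcal C\}$ is compact in $L^2$. For each $\epsilon>0$ it therefore lies within $\epsilon$ of a fixed finite-dimensional space. By the argument for (13), $A$ is then the sum of an operator of bounded rank and norm and an operator of Hilbert–Schmidt norm at most $\epsilon$. Thus $\sum\alpha_i\le C_\epsilon+\epsilon\sqrt K$. Since $\sqrt\lambda\le K^{-1/4}(\sqrt K+\lambda)$, (c) follows. □

LEMMA A.5. *Let $K\to\infty$, $T=(R^B-K+1)/\sqrt{2K}$ and $B=1+\lambda/\sqrt K$. If $\psi$, $\psi'$ and $\psi''$ are bounded, then*
$$\mathbf E\{T\psi(T)-\psi'(T)\}=\frac{\mathbf E\{Y\psi(T)\}}{\sqrt{2K}}+o(B).\tag{16}$$

PROOF. Put $\xi_j=\xi-n^{-1/2}e_j$. The cells are equiprobable, so $|e_j|^2=K-1$ and
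$$\Delta_j:=T-\mathbf E(T|\mathcal F_j)=\frac{2(e_j-d_j,\xi_j)}{\sqrt{2Kn}}.$$
Expanding $(\xi-D,\xi)$ gives
$$T=\tfrac12\sum_j\Delta_j+\frac{(D,\xi)-n^{-1}\sum_jd_j(u_j)}{\sqrt{2K}}.$$
By Lemma A.3(a), $\sup_u|d_j(u)|=o(1)$ and
$$\mathbf E(\Delta_j^2|\mathcal F_j)=(2+o(1))\frac{|\xi_j|^2}{Kn}.\tag{17}$$
Since $T-\Delta_j$ is $\mathcal F_j$-measurable, Lemma A.4(c) yields
$$\mathbf E\{T\psi(T)\}=\tfrac12\sum_j\mathbf E[\Delta_j\{\psi(T)-\psi(T-\Delta_j)\}]+\frac{\mathbf E\{Y\psi(T)\}}{\sqrt{2K}}+o(B).\tag{18}$$

Take $\psi=\tanh$, and note that $|\xi-\xi_j|\le\sqrt{K/n}$. Lemma A.4 and (17) bound the right side of (18) by $CB$, so $\mathbf E|T|\le CB$. Consequently,
$$\mathbf E\big|\,|\xi_j|^2/K-1\big|=o(B)\quad\text{uniformly in }j.\tag{19}$$

Next, fix $\epsilon>0$. By Lemma A.3(a) and successive conditioning, any $m$ specified residuals all fall in a specified cell with probability at most $(2/K)^m$. A union bound gives
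$$\Pr\big(\max_km_k\ge\epsilon n/\sqrt K\big)\le K\{6/(\epsilon\sqrt K)\}^{\epsilon n/\sqrt K}.$$
This is negligible. If $K\le n$, the base tends to zero and the exponent is at least $\epsilon\sqrt n$. If $K>n$, the base is eventually at most $n^{-1/3}$ and the exponent tends to infinity. Off this event, $\sup_u|\xi_j(u)|\le\epsilon\sqrt{nK}$, so $|\Delta_j|\le3\epsilon$ for every $j$.

For general $\psi$, the first term on the right of (18) is therefore
$$\tfrac12\sum_j\mathbf E\{\Delta_j^2\psi'(T-\Delta_j)\}+O(\epsilon B).$$
By (17) and (19), this equals $\mathbf E\psi'(T)+o(B)+O(\epsilon B)$. Letting $\epsilon\to0$ proves (16). □

LEMMA A.6. *If the cells are fixed and $s=O(\sqrt n)$, then $\xi-\mathbf E\xi$ converges in distribution to a standard normal vector in $\mathcal H$.*

PROOF. Define $e_j^0$ and $\xi^0$ from the $u_j^0$. For vectors, let Var denote the trace of the covariance matrix. Put
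$$V=\xi-\xi^0+At,\qquad\Gamma=n^{-1/2}\sum_j\Pi(\kappa_j-\kappa_j^0)+At.$$
The first step is to show that $\operatorname{Var}V\to0$. By (C1), $|u_j-u_j^0|\le C\rho$. Thus $e_j\ne e_j^0$ requires $u_j^0$ to lie within $C\rho$ of a cell boundary. Since $V-n^{-1/2}(e_j-e_j^0)$ is $\mathcal F_j$-measurable,
$$\mathbf E(V-\Gamma,V-\mathbf EV)=\frac1n\sum_j\mathbf E\operatorname{Var}(e_j-e_j^0|\mathcal F_j)\le C\rho.$$
Hence $\operatorname{Var}V\le C\rho+(\operatorname{Var}\Gamma\operatorname{Var}V)^{1/2}$. By (9) and (10),
$$\Gamma=\Big\langle n^{-1/2}\sum_j\Pi(-\delta_j'\cdot\Delta g_j+\Psi_j-\Psi_j^0)\Big\rangle+o_*(1).$$
For fixed cells, $\Pi g_j(\delta)$ is Lipschitz in $\delta$ under either (1) or (2). Each summand is therefore $C\rho$-Lipschitz in $(\delta_j,\delta_j',\delta_j'')$. Since $\sum|X_jz|\le\sqrt n|z|$, the expression inside the brackets is $C\rho$-Lipschitz in the draws. By (5), $\operatorname{Var}\Gamma\to0$, and so $\operatorname{Var}V\to0$.

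For a bounded nonrandom $z$, apply (5) to $W=z\cdot(\nabla L(t)-S+\mathcal It)$. Its gradient is $O(\rho^{1/2})$ on (4). The only term involving $y_j$ is $(X_jz)\cdot\{\dot\ell_j(y_j,\delta_j)-\dot\ell_j(y_j,0)\}$, which is $O(\tau\rho|X_jz|)$. Deleting this term to form $W_j$ shows that $\operatorname{Var}W\to0$. The means of $\xi^0$, $S$ and $\nabla L$ are negligible, so
$$\xi-\mathbf E\xi=(\xi^0-A\mathcal I^{-1}S)+A\mathcal I^{-1}\nabla L(t)+o_p(1).\tag{20}$$

It suffices to consider subsequences along which $A\mathcal I^{-1}A^{\mathsf T}$ converges, say to $\Sigma$. The first term in (20) is a sum of independent vectors whose third absolute moments sum to $O(\sqrt h)$. Up to negligible terms, $\xi^0$ and $S$ have covariances $I$ and $\mathcal I$ and cross-covariance $A$. By Lyapunov's theorem, the first term converges to $N(0,I-\Sigma)$.

For bounded $z$, put $\varphi(x)=\mathbf E(e^{ixz\cdot\nabla L}|\mathbf y)$. Applying (7) to $W=e^{ixz\cdot\nabla L}$ and using (4) gives
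$$\varphi'(x)=-x\,(z^{\mathsf T}\mathcal Iz)\,\varphi(x)+o_p(1),$$
uniformly for bounded $x$. Thus $\varphi(x)=\exp(-x^2z^{\mathsf T}\mathcal Iz/2)+o_p(1)$. Given the $y_j$ and $v_j$, the second term in (20) is therefore asymptotically $N(0,\Sigma)$. The two terms are asymptotically independent, and their covariances add to $I$. □

PROOF OF THEOREM 1. By passing to subsequences, assume that the cells are fixed or that $K\to\infty$.

In the first case, $\lambda\to0$. Lemma A.4(a) gives $\mathbf E\xi\to0$, and Lemma A.6 gives $R^B=|\xi|^2\Rightarrow\chi^2_{K-1}$.

In the second case, $B\to1$ and $\mathbf E|Y|\le C(1+\lambda)=o(\sqrt K)$, so the left side of (16) tends to zero. For a Lipschitz test function, Stein's equation has a bounded solution with two bounded derivatives [Chen, Goldstein and Shao (2011), Lemma 2.4]. Hence $T\Rightarrow N(0,1)$, which is also the limit of $(\chi^2_{K-1}-K+1)/\sqrt{2K}$.

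Both limit distributions are continuous, so (3) follows. □

LEMMA A.7. *In each case of Theorem 2, $|\mathbf E\xi|^2\ge c\lambda$ for large $n$.*

PROOF. Let $I_*$ be the scalar information at $\eta^*$, and write $g=g(\cdot,\eta^*)$. By (9), $\mathbf E|t|^2\le Cs$. By (4) and (C3), $\nabla L(t)=S-I_*t$ up to an error of mean square $o(s)$. Also $\mathbf E|S|^2=(1+o(1))sI_*$.

Taking $W=1$ in (7) shows that $I_*\bar t=S$ up to an error of mean square $o(s)$. Taking $W$ to be each coordinate of $t$ gives $\mathbf E(t\cdot\nabla L)=-s+o(1)$. It follows that
$$\mathbf E|\bar t|^2=(1+o(1))\frac s{I_*},\qquad\mathbf E|t|^2=(2+o(1))\frac s{I_*}.$$
The functions $k_j$ all equal one function $k$. By (11),
$$\sum_j\mathbf E\Psi_j=-\tfrac12(k+g^2)\big(\mathbf E|t|^2-2\mathbf E|\bar t|^2\big)=o(s).$$
Also $\sum_j\mathbf E\hat\delta_j=O(s)$, by (6) and Lemma A.2. Thus (10) gives, uniformly over $\phi\in\mathcal H$ with $|\phi|\le1$,
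$$\sqrt n\,(\mathbf E\xi,\phi)=-\sum_j\mathbf E\{\bar\delta_j(\Delta g_j,\phi)\}+O(s|(g,\phi)|)+o(s).\tag{21}$$

In cases (a) and (b), one can choose unit vectors $\phi\in\mathcal H$, orthogonal to $g$, such that $(\Delta g_j,\phi)=c_n\delta_j+o(|\delta_j|)$ with $|c_n|\ge c$. In case (b) this uses the strong convergence of $\Pi$ to the identity on mean-zero functions. Since $\sum\mathbf E\bar\delta_j\delta_j=\mathbf E|\bar t|^2$, (21) gives $|\mathbf E\xi|\ge cs/\sqrt n$, as required.

In case (c), put $u^*=F(y^*|\eta^*)$ and fix a large $M$. Let $J$ be the smallest union of cells containing $[u^*-M\sqrt h,\,u^*+M\sqrt h]$. Its length satisfies $|J|\le2M\sqrt h+2/K\to0$. Take $\phi=1_J-|J|$, so that $(g,\phi)=O(|J|)$.

For $|\delta|\le\rho$ and large $n$, the function $g(\cdot,\eta^*+\delta)$ on $J$ equals $\dot\ell(y^*,\eta^*+\delta)$ to the left of $F(y^*|\eta^*+\delta)$ and $\dot\ell(y^*+1,\eta^*+\delta)$ to the right. Hence $(\Delta g_j,\phi)=O(|\delta_j|)$ always. If $|\delta_j|\le cM\sqrt h$, the jump lies in $J$, and
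$$(\Delta g_j,\phi)=c_*\delta_j+o(|\delta_j|),\qquad c_*=\dot F(y^*|\eta^*)\{\dot\ell(y^*,\eta^*)-\dot\ell(y^*+1,\eta^*)\}\ne0.$$
Treating separately the indices with $|b_j|\le\sqrt h$ and those with $|b_j|>\sqrt h$, (9) gives
$$\sum_j\mathbf E\big[|\bar\delta_j\delta_j|\,1\{|\delta_j|>cM\sqrt h\}\big]\le Cs/M+C|b|^2=Cs/M+o(s).$$
For $M$ large enough, (21) is therefore at least $cs$ in absolute value. Since $|\phi|^2\le|J|$,
$$|\mathbf E\xi|^2\ge\frac{cs^2}{n|J|}\ge c'\lambda.\qquad\square$$

PROOF OF THEOREM 2. Sufficiency is Theorem 1. Suppose that (3) holds and that $\lambda\ge c\sqrt K$ along a subsequence.

Consider first case (a). If $\lambda$ is bounded along a further subsequence, Lemmas A.4, A.6 and A.7 give a subsequential limit of $R^B$ that is $\chi^2_{K-1}$ with positive noncentrality. If $\lambda\to\infty$, then $\mathbf E|\xi|\ge c\sqrt\lambda$ and $\mathbf E|\xi|^2\le C\lambda$. The Paley–Zygmund inequality then shows that $R^B$ is not tight. Either conclusion contradicts (3).

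In cases (b) and (c), $\lambda\to\infty$, and (3) implies $T\Rightarrow N(0,1)$. Let $\psi$ be smooth and compactly supported, with $0\le\psi\le1$ and $\psi=1$ on $[-M,M]$. The left side of (16) tends to zero, so $\mathbf E\{Y\psi(T)\}=o(\lambda)$. By Hölder's inequality and Lemma A.4,
$$\mathbf E[|Y|\{1-\psi(T)\}]\le(\mathbf E|D|^4)^{1/4}(\mathbf E|Q\xi|^2)^{1/2}\Pr(|T|>M)^{1/4}\le C\lambda\Pr(|T|>M)^{1/4}.$$
Since $M$ is arbitrary, $\mathbf EY=o(\lambda)$. Lemma A.4(b) then gives $|\mathbf E\xi|^2=o(\lambda)$, which contradicts Lemma A.7. □

PROOF OF PROPOSITION 1. For (a), choose $\gamma$ so small that $\sqrt n\,h^{3/2}\le\rho^2$ also holds. Consider the truncated data and the posterior restricted to $N$, and multiply the latter by $e^{-\beta|t|^2/2}$, where $\beta\ge0$. The proofs of Lemma A.1 and of (8) do not use (C4). They hold uniformly in $\beta$, with $L$ still denoting the original log posterior.

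Suppose that $\max|b_j|\le\rho/3$ for a given $\beta$. The integration by parts in Lemma A.2 gives $\mathbf E\nabla L=\beta b$, up to $1+\beta$ times a negligible term. By (8), $|b|\le C\sqrt n\,h$, and therefore $\max|b_j|\le C\rho^2$. Now $b$ is continuous in $\beta$ and tends to zero as $\beta\to\infty$. For large $n$, continuity gives $\max|b_j|\le C\rho^2$ for every $\beta$, including $\beta=0$. By (6), the restricted posterior has negligible mass outside $N_0=N/8$.

The restriction to $N$ is removed by an argument of the type in Borell (1974). Let $\mu$ be the unrestricted, unnormalized posterior, and put $\epsilon=\mu(N\setminus N_0)/\mu(N_0)$. For $x\ge1$, let $N_x=(2xN)\setminus(xN)$ and $\alpha=1/(4x)$. The triangle inequality gives
$$(1-\alpha)N_0+\alpha N_x\subset N\setminus N_0.$$
Since $\mu$ is log-concave, the Prékopa–Leindler inequality gives $\mu(N_0)^{1-\alpha}\mu(N_x)^\alpha\le\epsilon\mu(N_0)$. That is, $\mu(N_x)\le\epsilon^{4x}\mu(N_0)$. Summing over $x=1,2,4,\dots$ shows that $\mu(N^c)\le2\epsilon^4\mu(N_0)$ when $\epsilon\le1/2$. Thus (C4) holds with $\gamma_0=\gamma$, and its failure probability is $O(n^{-M})$ for every $M$.

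For (b), the posterior is a product over groups of size $m=nd/s$, and $m\ge n^{1/q}$ for large $n$. Apply (a) to each group, with sample size $m$ and dimension $d$. The failure probabilities are uniformly $O(m^{-M})$ for every $M$, so a union bound gives (C4). □

## REFERENCES

Barbier, J., Chen, W.-K., Panchenko, D. and Sáenz, M. (2021). Performance of Bayesian linear regression in a model with mismatch. arXiv:2107.06936.

Borell, C. (1974). Convex measures on locally convex spaces. *Ark. Mat.* **12** 239–252.

Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities.* Oxford Univ. Press.

Brascamp, H. J. and Lieb, E. H. (1976). On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems. *J. Funct. Anal.* **22** 366–389.

Chen, G. and Lockhart, R. A. (2001). Weak convergence of the empirical process of residuals in linear models with many parameters. *Ann. Statist.* **29** 748–762.

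Chen, L. H. Y., Goldstein, L. and Shao, Q.-M. (2011). *Normal Approximation by Stein's Method.* Springer.

Comets, F. and Janžura, M. (1998). A central limit theorem for conditionally centred random fields with an application to Markov fields. *J. Appl. Probab.* **35** 608–621.

Covington, C. T. and Miller, J. W. (2025). Bayesian model criticism using uniform parametrization checks. arXiv:2503.18261.

Gosselin, F. (2011). A new calibrated Bayesian internal goodness-of-fit method. *PLoS ONE* **6** e14770.

Johnson, V. E. (2004). A Bayesian χ² test for goodness-of-fit. *Ann. Statist.* **32** 2361–2384.

Johnson, V. E. (2007). Bayesian model assessment using pivotal quantities. *Bayesian Anal.* **2** 719–733.

Mammen, E. (1996). Empirical process of residuals for high-dimensional linear models. *Ann. Statist.* **24** 307–335.

Portnoy, S. (1986). Asymptotic behavior of the empiric distribution of M-estimated residuals from a regression model with many parameters. *Ann. Statist.* **14** 1152–1170.

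Rempała, G. A. and Wesołowski, J. (2016). Double asymptotics for the chi-square statistic. *Statist. Probab. Lett.* **119** 317–325.

Sáenz, M. and Sur, P. (2026). Characterizing finite-dimensional posterior marginals in high-dimensional GLMs via leave-one-out. arXiv:2601.00091.

Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* **12** 389–434.

Yuan, Y. and Johnson, V. E. (2012). Goodness-of-fit diagnostics for Bayesian hierarchical models. *Biometrics* **68** 156–164.

Zhang, J. L. (2014). Comparative investigation of three Bayesian p values. *Comput. Statist. Data Anal.* **79** 277–291.
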